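\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dOm}{\dot\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\BBD}{\mathbb{D}}
\newcommand{\BBI}{\mathbb{I}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
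\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\HH}{H^{1,1/2}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the two-phase problem]{A short proof of wellposedness for two phase inhomogeneous incompressible flow with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30; Secondary: 35R35, 76D05.}
\keywords{Two-phase problem, free boundary, variable density, $L_p-L_q$ maximal regularity}

\begin{abstract}
We give a short proof of the local and global wellposedness theorems of H.~Saito, Y.~Shibata and X.~Zhang for two inhomogeneous viscous liquids with moving interfaces. The argument covers all exponents $1<p<\infty$ and $N<q<\infty$, a larger range than the original one. Like the original proof, it starts from the linear theorem of S.~Maryani and H.~Saito, but it needs that theorem only for piecewise constant coefficients and zero initial data. All terms created by the Lagrangian coordinates are controlled by one estimate in a Banach algebra. The global solution in a droplet comes from a single contraction on the half-line: we damp the linear and angular momentum, and then observe that the damping term vanishes.
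\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The problem}
We study the following system in $\BBR^N$, $N\geq2$:
\begin{equation}\label{eq:INS}\tag{$INS$}
\left\{\begin{aligned}
\pa_t(\rho v)+\Di(\rho v\otimes v)-\Di\BBT(v,\Fp)=\rho f&\quad\text{in }\dOm_t,\\
\pa_t\rho+\di(\rho v)=0,\quad \di v=0&\quad\text{in }\dOm_t,\\
\jump{\BBT(v,\Fp)n_t}=\jump{v}=0,\quad V_t=v\cdot n_t&\quad\text{on }\Gamma_t,\\
\BBT(v,\Fp)n_t=0,\quad V_t=v\cdot n_t&\quad\text{on }\Gamma_{+,t},\\
v=0&\quad\text{on }\Gamma_-,\\
(\rho,v)|_{t=0}=(\rho_0,v_0)&\quad\text{in }\dOm.
\end{aligned}\right.
\end{equation}
Two liquids with density $\rho$, velocity $v$ and pressure $\Fp$ fill $\dOm_t=\Omega_{+,t}\cup\Omega_{-,t}$. They meet along the interface $\Gamma_t$, the first has a free surface $\Gamma_{+,t}$, and the second adheres to a wall $\Gamma_-$. These three surfaces are disjoint, and there is no surface tension. We write $n_t$ and $V_t$ for the outer unit normal and the normal velocity of $\pa\Omega_{+,t}=\Gamma_t\cup\Gamma_{+,t}$, and $\jump{\cdot}$ for the jump across the interface. The index $t$ is omitted at time zero, and $\Omega:=\dOm\cup\Gamma$. The stress tensor is
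\[
\BBT(v,\Fp):=\mu(\rho)\BBD(v)-\Fp\BBI,\qquad \BBD(v):=\nabla v+(\nabla v)^\top,\qquad(\nabla v)_{jk}:=\pa_kv_j.
\]
We also use $(\Di A)_j=\sum_k\pa_kA_{jk}$, $A:B=\sum_{j,k}A_{jk}B_{jk}$ and $(a\otimes b)_{jk}=a_jb_k$. As in \cite{SSZ}, three configurations are considered:
\begin{enumerate}
\item[$(\Omega_1)$] a droplet: $\Omega$ is bounded and $\Gamma_-=\emptyset$;
\item[$(\Omega_2)$] a container: $\Omega$ is bounded and $\Gamma_+=\emptyset$;
\item[$(\Omega_3)$] two infinite layers lying between the bottom $\Gamma_-$ and the free surface $\Gamma_+$.
\end{enumerate}

Let us recall some earlier work. For one liquid, V.A.~Solonnikov introduced the Lagrangian approach in \cite{Sol1977}. In \cite{Sol1988} he obtained global solutions for a droplet by continuing local solutions whose energy decays exponentially. The layer was studied by J.T.~Beale \cite{Bea}. For two liquids, we refer to N.~Tanaka \cite{Tan} in the $L_2$ setting, to I.V.~Denisova \cite{Den} in H\"older spaces, and to J.~Pr\"uss and G.~Simonett \cite{PS} in the $L_p$ setting.

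In the $L_p-L_q$ setting, the one-phase problem with $p>2$ and $q>N$ was treated by Y.~Shibata and S.~Shimizu \cite{SS} and by Y.~Shibata \cite{Shi2015}; see also \cite{Shi2020}. The linear two-phase theory in general domains is due to S.~Maryani and H.~Saito \cite{MS}. Building on it, H.~Saito, Y.~Shibata and X.~Zhang \cite{SSZ} solved \eqref{eq:INS} in Lagrangian coordinates, locally in time in general and globally for small data in a droplet, provided that $q>N$ and
\begin{equation}\label{eq:old}
p>2,\qquad\text{or}\qquad 1<p<2\ \text{ and }\ 1/p+N/q>3/2.
\end{equation}
More recently, P.B.~Mucha, T.~Piasecki and Y.~Shibata \cite{MPS} constructed global solutions for one inhomogeneous liquid in a perturbed half-space.

The purpose of this paper is to prove both main theorems of \cite{SSZ} by a shorter argument, in which the restriction \eqref{eq:old} does not arise.

\subsection{Main results}
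Throughout, $1<p<\infty$, $N<q<\infty$, $q'=q/(q-1)$, and $\eta=\eta_+\one_{\Omega_+}+\eta_-\one_{\Omega_-}$ with constants $\eta_\pm>0$.

\begin{defi}
A domain $G$ is a \emph{uniform $W^{2-1/r}_r$ domain} if there are $\alpha,\beta,b>0$ with the following property. Each $x_0\in\pa G$ is the origin of Cartesian coordinates $(y',y_N)$ in which, inside the ball $|y|<\beta$, the sets $G$ and $\pa G$ are given by $y_N>\phi(y')$ and $y_N=\phi(y')$, where $\|\phi\|_{W^{2-1/r}_r(|y'|<\alpha)}\leq b$.
\end{defi}

\begin{defi}
Let $\widehat W^1_{s,\Gamma_+}(\Omega)$ consist of the functions with gradient in $L_s(\Omega)$ that vanish on $\Gamma_+$, taken modulo constants if $\Gamma_+=\emptyset$. The \emph{weak transmission problem is uniquely solvable} for the exponent $s$ if, for each $F\in L_s(\Omega)^N$, exactly one $\vartheta\in\widehat W^1_{s,\Gamma_+}(\Omega)$ satisfies
\[
\int_{\dOm}\eta^{-1}\nabla\vartheta\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi\qquad\text{for all }\varphi\in\widehat W^1_{s',\Gamma_+}(\Omega),
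\]
and $\|\nabla\vartheta\|_{L_s}\leq C\|F\|_{L_s}$.
\end{defi}

Our hypotheses are those of \cite{SSZ}.
\begin{enumerate}
\item[$(\CH1)$] $\Omega_\pm$ are uniform $W^{2-1/r}_r$ domains for some $r\in[q,\infty)$.
\item[$(\CH2)$] The weak transmission problem is uniquely solvable for $q$ and $q'$.
\item[$(\CH3)$] One of the following holds.
\begin{itemize}
\item $\mu\in C^1(\BBR_+;\BBR_+)$ and $\nabla\rho_0\in L_q(\dOm)$. We then put $\mu_0:=\mu(\rho_0)$ and $\mu_*:=\mu(\eta)$.
\item The viscosity is a positive constant in each phase and $\rho_0\in L_\infty(\dOm)$. We then denote this step function by both $\mu_0$ and $\mu_*$.
\end{itemize}
\end{enumerate}

For a Lagrangian velocity $u$ on $\dOm\times(0,T)$, put
\[
X_u(\xi,t):=\xi+\int_0^tu(\xi,s)\,ds,\qquad A:=\cof\nabla X_u,
\]
\[
\BBD_A(u):=(\nabla u)A^\top+A(\nabla u)^\top,\qquad\BBT_A(u,\Fq):=\mu_0\BBD_A(u)-\Fq\BBI .
\]
The density is constant along trajectories, and \eqref{eq:INS} becomes
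\begin{equation}\label{eq:INSL}\tag{$INS^{\mathfrak L}$}
\left\{\begin{aligned}
\rho_0\pa_tu-\Di\big(\BBT_A(u,\Fq)A\big)=\rho_0f(X_u,t),\quad\di(A^\top u)=0&\quad\text{in }\dOm\times(0,T),\\
\jump{\BBT_A(u,\Fq)An}=\jump{u}=0&\quad\text{on }\Gamma\times(0,T),\\
\BBT_A(u,\Fq)An=0&\quad\text{on }\Gamma_+\times(0,T),\\
u=0&\quad\text{on }\Gamma_-\times(0,T),\\
u|_{t=0}=v_0&\quad\text{in }\dOm.
\end{aligned}\right.
\end{equation}
In \cite{SSZ} the vector $An$ is normalized. This makes no difference: $An$ has no jump (Lemma \ref{lem:cof}), and it is nonzero because $\pa_t\det\nabla X_u=A:\nabla u=\di(A^\top u)=0$. A \emph{solution on $(0,T)$} is a pair $(u,\Fq)$ satisfying \eqref{eq:INSL} with
\[
u\in W^{2,1}_{q,p}(\dOm\times(0,T)):=L_p\big(0,T;W^2_q(\dOm)^N\big)\cap W^1_p\big(0,T;L_q(\dOm)^N\big),\qquad\nabla\Fq\in L_p\big(0,T;L_q(\dOm)^N\big).
\]
If $\Gamma_+=\emptyset$, pressures that differ by a function of time are identified.

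To describe the initial data, let $J_q$ be the space of $v\in L_q(\Omega)^N$ with $\int_\Omega v\cdot\nabla\varphi=0$ for all $\varphi\in\widehat W^1_{q',\Gamma_+}(\Omega)$. With $h_{\rm tan}:=h-(h\cdot n)n$, the domain of the Stokes operator is
\[
\CD_q:=\big\{v\in W^2_q(\dOm)^N\cap J_q:\ \jump{v}=\jump{(\mu_0\BBD(v)n)_{\rm tan}}=0,\ \ (\mu_0\BBD(v)n)_{\rm tan}|_{\Gamma_+}=0,\ \ v|_{\Gamma_-}=0\big\},
\]
normed as a subspace of $W^2_q(\dOm)^N$. The initial velocity is taken in the real interpolation space
\[
\CD=\CD^{2-2/p}_{q,p}(\dOm):=(J_q,\CD_q)_{1-1/p,\,p}.
\]

\begin{theo}\label{thm:local}
Let $1<p<\infty$ and $N<q<\infty$. Assume $(\CH1)$--$(\CH3)$ in any of the cases $(\Omega_1)$--$(\Omega_3)$. Let $v_0\in\CD$ and $f\in L_p(0,2;W^1_\infty(\BBR^N)^N)$, and in the case $(\Omega_3)$ let also
\begin{equation}\label{eq:fLq}
f\in L_p\big(0,T_0;L_q(\Omega)^N\big)\quad\text{for some }T_0\in(0,2].
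\end{equation}
There is $c>0$, independent of $\rho_0$, $v_0$ and $f$, with the following property. If $\|\rho_0-\eta\|_{L_\infty(\dOm)}\leq c$, then \eqref{eq:INSL} has a unique solution on $(0,T)$ for some $T\in(0,1)$, and
\[
\|u\|_{W^{2,1}_{q,p}(\dOm\times(0,T))}+\|\nabla\Fq\|_{L_p(0,T;L_q(\dOm))}\leq C.
\]
The numbers $T$ and $C$ depend on $(\rho_0,v_0,f)$ only through $T_0$ and the norms of $\nabla\mu_0$, $v_0$ and $f$.
\end{theo}

In the case $(\Omega_1)$, hypothesis $(\CH2)$ follows from $(\CH1)$. Indeed, in a bounded $C^1$ domain with an interior $C^1$ interface, $\di\eta^{-1}\nabla$ is an isomorphism from $W^1_{s,0}$ onto $W^{-1}_s$ for all $1<s<\infty$ \cite[Theorem 1.1]{ERS}; see also \cite[Remark 1.5]{MS}. In this case we put $\langle u,v\rangle:=\int_\Omega\eta\,u\cdot v$ and fix a basis
\[
p_\alpha(x)=W_\alpha x+b_\alpha,\qquad W_\alpha^\top=-W_\alpha,\qquad1\leq\alpha\leq N(N+1)/2,
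\]
of the rigid motions that is orthonormal for this product. Let $\Pi u:=\sum_\alpha\langle u,p_\alpha\rangle p_\alpha$.

\begin{theo}\label{thm:global}
Let $1<p<\infty$ and $N<q<\infty$, and assume $(\CH1)$ in the case $(\Omega_1)$. Let $\rho_0=\eta$ and $f=0$, and let the viscosity be a positive constant in each phase. There are $\ep,C>0$ with the following property. If $\|v_0\|_{\CD}$ is small enough and $\Pi v_0=0$, then \eqref{eq:INSL} has a global solution, and
\[
\|e^{\ep t}u\|_{W^{2,1}_{q,p}(\dOm\times\BBR_+)}+\|e^{\ep t}\nabla\Fq\|_{L_p(\BBR_+;L_q(\dOm))}\leq C\|v_0\|_{\CD}.
\]
It is the only solution on $(0,T)$, for every $T>0$.
\end{theo}

\begin{rema}
We compare the statements and the proofs with the literature.
\begin{enumerate}
\item Under \eqref{eq:old}, these are Theorems 1.4 and 1.5 of \cite{SSZ}. Condition \eqref{eq:fLq} is automatic, with $T_0=2$, when $\Omega$ is bounded. It is not displayed in \cite[Theorem 1.4]{SSZ}, but it is used in the choice of the radius $L$ in \cite[Section 3.1]{SSZ}. It is also necessary. For any solution, the momentum equation gives $f(X_u,t)\in L_p(0,T;L_q)$, and $f(X_u,t)-f$ lies in the same space by \eqref{es:comp} below.

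\item The only result on the Stokes system that we quote is Theorem \ref{thm:MS}, due to Maryani and Saito. We do not reprove it. It is a special case of the theorem quoted for the same purpose in \cite{SSZ}.

\item One estimate, Lemma \ref{lem:key}, replaces the separate bounds in \cite{SSZ} for the geometric terms, for their differences and for their exponentially weighted versions, in the two ranges \eqref{eq:old}. It rests on a product estimate obtained by complex interpolation. That method is well known; see \cite{SS}, \cite[Lemma 6.1]{Sai}, \cite{Shi2020,SSZ} and \cite[Theorem 3]{MPS}. The gain comes from measuring the coefficients in an algebra norm that is small for short times whatever $p$ is. The smallness of $\nabla u$ in $L_p(0,T;L_\infty)$ is used as in \cite{Dan,SSZ}.

\item The pressure does not occur in our nonlinear terms, so its traces need not be carried as additional unknowns. For one phase, Shibata \cite{Shi2015} achieves this by multiplying the equations by $A^{-1}$. Since $A$ jumps across $\Gamma$, we use another matrix in the stress conditions. It is a compact form of the usual splitting into tangential and normal parts (see e.g.\ \cite{PS}).

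\item The proof of Theorem \ref{thm:global} needs neither the spectral analysis of the Stokes operator nor the continuation argument of \cite{Shi2015,SSZ}. We keep from \cite{SSZ} the shift $\pa_t\mapsto\pa_t+\lambda$, and from \cite{Sol1988} the use of the energy and of the conservation of momentum. Adding a damping term that vanishes on true solutions is in the spirit of constraint stabilization in mechanics \cite{Bau}.
\end{enumerate}
\end{rema}

Section \ref{sec:fs} introduces the spaces and the linear theorem, and Section \ref{sec:local} proves Theorem \ref{thm:local}. Section \ref{sec:decay} treats the damped Stokes system, which is applied to Theorem \ref{thm:global} in Section \ref{sec:global}. Two elementary lemmas are proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional spaces and linear estimates}\label{sec:fs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Constants denoted by $C_0$ depend only on $p$, $q$, $\Omega_\pm$, $\eta$ and $\mu$. Constants denoted by $C$ may also depend on $\|\nabla\mu_0\|_{L_q}$ and on the norms of $f$. Neither kind depends on $T$. Unless indicated otherwise, spatial derivatives and norms are taken in $\dOm$, and time norms over $\BBR$. Thus $L_p(L_q)$ means $L_p(\BBR;L_q(\dOm))$.

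\subsection{Functional spaces}
For an interval $I$, set
\begin{gather*}
\CE(I):=\{u\in W^{2,1}_{q,p}(\dOm\times I):\ \jump{u}=0\text{ on }\Gamma,\ u=0\text{ on }\Gamma_-\},\\
\CE:=\CE(\BBR),\qquad\CE_0:=\{w\in\CE:\ w=0\text{ for }t<0\},\qquad\HH:=L_p(W^1_q)\cap H^{1/2}_p(L_q).
\end{gather*}
Here $H^{1/2}_p$ is the Bessel potential space. It satisfies (see \cite[Section 5.6]{HNVW})
\begin{equation}\label{eq:interp}
H^{1/2}_p(L_q)=\big[L_p(L_q),W^1_p(L_q)\big]_{1/2}.
\end{equation}
By $(\CH1)$, Sobolev functions on either phase can be extended to $\BBR^N$. Hence the mixed derivative theorem \cite[Section 4.5]{PS} and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{es:mixed}
\|\nabla u\|_{\HH}\leq C_0\|u\|_{\CE},\qquad
\|\nabla v\|_{L_\infty}\leq C_0\|v\|_{L_q}^{\theta}\|v\|_{W^2_q}^{1-\theta},\quad\theta:=\tfrac12\big(1-\tfrac Nq\big).
\end{equation}
The deformation produced by $u$ during $I$ will be measured by
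\[
[u]_I:=\|u\|_{L_1(I;W^2_q)}+\|\nabla u\|_{L_p(I;L_\infty)}.
\]
Since $W^1_p(L_q)\hookrightarrow L_\infty(L_q)$, we have $\|u\|_{L_p(I;L_q)}\leq C_0|I|^{1/p}\|u\|_{\CE}$. With $\sigma:=\min\{1-1/p,\theta/p\}>0$, H\"older's inequality and \eqref{es:mixed} therefore yield
\begin{equation}\label{es:small}
[u]_I\leq C_0|I|^\sigma\|u\|_{\CE}\quad\text{if }|I|\leq2,\qquad\quad[u]_{\BBR_+}\leq C_\ep\|e^{\ep t}u\|_{\CE}\quad\text{if }\ep>0.
\end{equation}

For $w\in\CE(0,T)$ with $w(0)=0$, let $E_Tw$ be equal to $w(t)$ on $(0,T)$, to $w(2T-t)$ on $(T,2T)$, and to zero elsewhere. Then $E_Tw\in\CE_0$ and $\|E_Tw\|_{\CE}\leq2\|w\|_{\CE(0,T)}$.

Finally, let $\CM$ be the space of functions $a$ on $\dOm\times\BBR$ for which
\[
\|a\|_{\CM}:=\|a\|_{L_\infty(L_\infty)}+\sup_Q\|\nabla a\|_{L_\infty(\BBR;L_q(Q\cap\dOm))}+\|\pa_ta\|_{L_p(L_\infty)}<\infty,
\]
where $Q$ runs over the unit cubes of the integer lattice.

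\begin{lemm}\label{lem:algebra}
$\CM$ is a Banach algebra with unit, and
\[
\|ag\|_Y\leq C_0\|a\|_{\CM}\|g\|_Y\qquad\text{for }Y=L_p(L_q),\ L_p(W^1_q),\ W^1_p(L_q),\ \HH.
\]
The normal $n$ of $\pa\Omega_+$ has a continuous extension to $\BBR^N$ whose components belong to $\CM$.
\end{lemm}

The proof is given in the appendix. From now on $n$ denotes this extension, and matrices with entries in $\CM$ are given a submultiplicative norm.

\subsection{Linear estimates}
We collect the data of the momentum equation, the divergence equation and the stress conditions in a triple $d=(F,R,h)$ of vector fields. We write \emph{$d\equiv0$ on $I$} if there is a function $\Fq$, called the pressure, such that for almost all $t\in I$
\[
F+\nabla\Fq=0,\quad\di R=0\quad\text{in }\dOm,\qquad\jump{h-\Fq n}=0\quad\text{on }\Gamma,\qquad h-\Fq n=0\quad\text{on }\Gamma_+ .
\]
We write $d\equiv d'$ if $d-d'\equiv0$. Such relations can be added, and multiplied by functions of time. With
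\[
\CL_*w:=\big(\eta\pa_tw-\Di(\mu_*\BBD(w)),\ w,\ \mu_*\BBD(w)n\big),
\]
the relation $\CL_*w\equiv(F,R,h)$ is the two phase Stokes system
\[
\left\{\begin{aligned}
\eta\pa_tw-\Di(\mu_*\BBD(w)-\Fq\BBI)=F,\quad\di w=\di R&\quad\text{in }\dOm,\\
\jump{(\mu_*\BBD(w)-\Fq\BBI)n}=\jump{h}&\quad\text{on }\Gamma,\\
(\mu_*\BBD(w)-\Fq\BBI)n=h&\quad\text{on }\Gamma_+ .
\end{aligned}\right.
\]
The remaining boundary conditions are built into $\CE$. Let $\CF$ be the space of triples that vanish for $t<0$, satisfy
\begin{equation}\label{eq:compat}
R(t)\in W^1_q(\dOm)^N,\qquad\jump{R\cdot n}=0\text{ on }\Gamma,\qquad R=0\text{ on }\Gamma_-
\end{equation}
for almost all $t$, and have finite norm
\[
\|d\|_{\CF}:=\|F\|_{L_p(L_q)}+\|R\|_{W^1_p(L_q)}+\|\di R\|_{\HH}+\|h\|_{\HH}.
\]

\begin{theo}[Maryani--Saito {\cite[Theorems 1.6 and 2.8]{MS}}]\label{thm:MS}
Assume $(\CH1)$ and $(\CH2)$ in any of the cases $(\Omega_1)$--$(\Omega_3)$. There is $\gamma\geq1$ such that, whenever $e^{-\gamma t}d\in\CF$, exactly one $w=:\CS d$ satisfies $e^{-\gamma t}w\in\CE_0$ and $\CL_*w\equiv d$ on $\BBR_+$. Moreover,
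\[
\|e^{-\gamma t}\CS d\|_{\CE}\leq C_0\|e^{-\gamma t}d\|_{\CF}.
\]
\end{theo}

In the notation of \cite{MS}, the data are $(\mathbf f,g,\mathfrak g,\mathbf h,\mathbf k)=(\eta^{-1}F,\di R,R,h,h|_{\Omega_+})$, and $\mathcal W^1_q(\Omega)=\widehat W^1_{q,\Gamma_+}(\Omega)$. The condition required there, that $\int g\varphi=-\int R\cdot\nabla\varphi$ for all $\varphi\in W^1_{q'}(\Omega)$ vanishing on $\Gamma_+$, follows from \eqref{eq:compat}. The pressure automatically lies in the class $W^1_q(\dOm)+\widehat W^1_{q,\Gamma_+}(\Omega)$ of \cite{MS}, because $\Fq-(\mu_*\BBD(w)n-h)\cdot n$ has no jump and vanishes on $\Gamma_+$.

\begin{lemm}\label{lem:causal}
Let $0<T<\infty$.
\begin{enumerate}
\item If $d\in\CF$ vanishes for $t<T-1$, then $\|E_T\CS d\|_{\CE}\leq C_0\|d\|_{\CF}$.
\item If $e^{-\gamma t}d\in\CF$, and $w\in\CE(0,T)$ satisfies $w(0)=0$ and $\CL_*w\equiv d$ on $(0,T)$, then $w=\CS d$ on $(0,T)$.
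\end{enumerate}
\end{lemm}

\begin{proof}
By uniqueness, $\CS$ commutes with forward translations in time. In particular, if $d$ vanishes for $t<t_0$, so does $\CS d$.

(1) After a translation we may assume $T\leq1$. Since $e^{-\gamma|t|}\in\CM$, we have $\|e^{-\gamma t}d\|_{\CF}\leq C_0\|d\|_{\CF}$, and Theorem \ref{thm:MS} bounds $\CS d$ in $\CE(0,1)$.

(2) Let $z:=E_T(w-\CS d)$. Reflecting the pressure in the same way, we find $\CL_*z\equiv(2\eta\one_{t>T}\pa_tz,0,0)$ on $\BBR_+$. Thus $z$ is the image under $\CS$ of a triple that vanishes for $t<T$, and so $z=0$ on $(0,T)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local wellposedness}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{thm:local}. We first rewrite \eqref{eq:INSL} as an equation for the velocity alone. One Lipschitz estimate then gives both existence and uniqueness. We set $f=0$ for $t>T_0$ and assume $c\leq\frac12\min\eta_\pm$. By $(\CH3)$,
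\begin{equation}\label{es:mu}
\|\mu_0-\mu_*\|_{L_\infty}\leq C_0c,\qquad\nabla\mu_0\in L_q,\qquad\mu_0\in\CM.
\end{equation}

\subsection{Reduction to an equation for the velocity}
For $B\in\CM^{N\times N}$ with $\|B\|_{\CM}\leq\kappa_0$, define
\[
A:=\cof(\BBI+B),\qquad M:=\big(\BBI+(An-n)\otimes n\big)^{-1}.
\]
The entries of $A$ are polynomials in those of $B$, and inversion is Lipschitz near the unit of a Banach algebra. We can therefore fix $\kappa_0>0$ so that
\begin{equation}\label{eq:Lip}
A,\ A^{-1}\text{ and }M\text{ are bounded Lipschitz functions of }B\text{ on this ball, with values in }\CM^{N\times N}.
\end{equation}
Call $B$ \emph{admissible} if moreover $B=\nabla\psi$, where $\psi(t)\in W^2_q(\dOm)^N$, $\jump{\psi}=0$, and $\psi=0$ for $t<0$. Lemma \ref{lem:cof} and the identity $|n|=1$ on $\Gamma\cup\Gamma_+$ then give
\begin{equation}\label{eq:geom}
\Di A=0\ \text{ in }\dOm,\qquad\jump{An}=0,\ \ \jump{M}=0\ \text{ on }\Gamma,\qquad MAn=n\ \text{ on }\Gamma\cup\Gamma_+ .
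\end{equation}
For admissible $B$ we introduce the linear operator
\[
\CL_Bu:=\Big(A^{-1}\big\{\rho_0\pa_tu-\Di\big(\mu_0\BBD_A(u)A\big)\big\},\ A^\top u,\ \mu_0M\BBD_A(u)An\Big).
\]
For $B=0$, the operator $\CL_0$ is $\CL_*$ with $(\rho_0,\mu_0)$ in place of $(\eta,\mu_*)$.

Given a velocity $u$ and $0<T\leq\infty$, put
\begin{equation}\label{es:B}
(B_Tu)(t):=\int_{-\infty}^t\one_{(0,T)}(s)\nabla u(s)\,ds,\qquad\text{so that}\qquad\|B_Tu\|_{\CM}\leq C_0[u]_{(0,T)}.
\end{equation}
Suppose that $u\in\CE$, $u(0)=v_0$ and $\|B_Tu\|_{\CM}\leq\kappa_0$. Then $B:=B_Tu$ is admissible, and $\BBI+B=\nabla X_u$ on $(0,T)$. Multiply the momentum equation by $A^{-1}$ and the two stress conditions by $M$. By \eqref{eq:geom}, the pressure terms become $\nabla\Fq$ and $\Fq n$. Hence $u$ solves \eqref{eq:INSL} with some pressure if and only if
\begin{equation}\label{eq:LB}
\CL_Bu\equiv(F_T(u),0,0)\quad\text{on }(0,T),\qquad F_T(u):=\one_{(0,T)}\,\rho_0A^{-1}f(X_u,t),
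\end{equation}
and the pressure is the same in both formulations.

Next we remove the initial value. By the trace method of real interpolation \cite[Section 1.2]{Lun}, $v_0=u_L(0)$ for some $u_L\in W^1_p(\BBR_+;J_q)\cap L_p(\BBR_+;\CD_q)$ of norm at most $C_0\|v_0\|_{\CD}$. After an even reflection and a cut-off in time, $u_L$ belongs to $\CE$ and vanishes for $|t|\geq1$. Put
\[
\Fq_L:=\mu_0\BBD(u_L)n\cdot n,\qquad F_L:=\one_{t>0}\big(\rho_0\pa_tu_L-\Di(\mu_0\BBD(u_L))+\nabla\Fq_L\big).
\]
The definition of $\CD_q$ shows that, with the pressure $\Fq_L$,
\begin{equation}\label{es:uL}
\CL_0u_L\equiv(F_L,0,0)\quad\text{on }\BBR_+,\qquad\|u_L\|_{\CE}+\|F_L\|_{L_p(L_q)}\leq C\|v_0\|_{\CD}.
\end{equation}
Thus, for $u=u_L+w$ with $w\in\CE_0$, the relation \eqref{eq:LB} is equivalent to
\begin{equation}\label{eq:fixed}
\CL_*w\equiv\CN_T(w)\ \text{ on }(0,T),\qquad\CN_T(w):=(\CL_*-\CL_0)w+(\CL_0-\CL_{B_Tu})u+(F_T(u)-F_L,0,0).
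\end{equation}

\subsection{The solution operator}
The following lemma handles all the terms of $\CL_B$ at once. The weight will be needed in Section \ref{sec:global}.

\begin{lemm}\label{lem:key}
Let $B,B'$ be admissible, $0\leq\ep\leq1$ and $e^{\ep t}u\in\CE$. Then $e^{\ep t}(\CL_B-\CL_{B'})u\in\CF$, and
\[
\|e^{\ep t}(\CL_B-\CL_{B'})u\|_{\CF}\leq C\|B-B'\|_{\CM}\|e^{\ep t}u\|_{\CE}.
\]
\end{lemm}

\begin{proof}
The triple vanishes for $t<0$, where $B=B'=0$. Its second component, without the weight, is $R=(A-A')^\top u$. This satisfies \eqref{eq:compat}, by $R\cdot n=u\cdot(A-A')n$ and \eqref{eq:geom}.

The components of $\CL_Bu$, and $\di(A^\top u)=A:\nabla u$, are finite sums of terms of the following forms:
\[
\begin{array}{lll}
\text{first component:}&\rho_0\,a\,\pa_tu_j,\quad a\,\pa_k(b\,\pa_lu_j),&\text{measured in }L_p(L_q);\\[2pt]
\text{second component:}&a\,u_j,&\text{measured in }W^1_p(L_q);\\[2pt]
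\text{divergence and third component:}&a\,\pa_ku_j,&\text{measured in }\HH.
\end{array}
\]
Here $a$ and $b$ are products of $\mu_0$ and of entries of $n$, $A$, $A^{-1}$ and $M$. By \eqref{eq:Lip}, they are bounded Lipschitz functions of $B$ with values in $\CM$. By Lemma \ref{lem:algebra} and \eqref{es:mixed}, each term is a bounded multilinear function of its coefficients in $\CM$ and of $u\in\CE$. This proves the case $\ep=0$. The weight commutes with every operation in the list except $\pa_t$, and $e^{\ep t}\pa_tu=(\pa_t-\ep)(e^{\ep t}u)$.
\end{proof}

Two other terms occur in $\CN_T$. The function $\nu:=\mu_*-\mu_0$ does not depend on time, so
\[
\|\nu\nabla w\|_{\HH}\leq C_0\|\nu\|_{L_\infty}\|\nabla w\|_{\HH}+C_0\|\nabla\nu\|_{L_q}\|\nabla w\|_{L_p(L_\infty)}.
\]
Since $(\CL_*-\CL_0)w=\big((\eta-\rho_0)\pa_tw-\Di(\nu\BBD(w)),0,\nu\BBD(w)n\big)$, it follows from \eqref{es:mu} that
\begin{equation}\label{es:coef}
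\|(\CL_*-\CL_0)w\|_{\CF}\leq C_0c\|w\|_{\CE}+C\|\nabla w\|_{L_p(L_\infty)}\qquad\text{for }w\in\CE_0.
\end{equation}
For the force, the mean value theorem gives
\begin{equation}\label{es:comp}
\|f(X_{u'},t)-f(X_u,t)\|_{L_q}\leq\|\nabla f(t)\|_{L_\infty(\BBR^N)}\|u'-u\|_{L_1(0,t;L_q)}.
\end{equation}
Taking $u'=0$ and using \eqref{eq:fLq}, we get $\|f(X_u,t)\|_{L_p(\BBR_+;L_q)}\leq C(1+\|u\|_{\CE})$. If $B_Tu$ and $B_Tu'$ are admissible, then \eqref{es:comp}, \eqref{eq:Lip} and \eqref{es:B} imply
\begin{equation}\label{es:force}
\|F_T(u)\|_{L_p(L_q)}\leq C(1+\|u\|_{\CE}),\qquad\|F_T(u')-F_T(u)\|_{L_p(L_q)}\leq C(1+\|u\|_{\CE})[u'-u]_{(0,T)}.
\end{equation}

Consequently $\CN_T(w)\in\CF$ whenever $w\in\CE_0$ and $B_T(u_L+w)$ is admissible. For such $w$ and $T<\infty$, define
\[
\Phi_T(w):=E_T\CS\CN_T(w).
\]
By \eqref{eq:fixed}, a fixed point $w$ of $\Phi_T$ gives a solution $u_L+w$ on $(0,T)$. Conversely, if $u$ is a solution on $(0,T)$ and $B_Tu$ is admissible, then $E_T(u-u_L)$ is a fixed point, by Lemma \ref{lem:causal}(2).

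\begin{lemm}\label{lem:contract}
One can choose $c>0$, independent of $(\rho_0,v_0,f)$, and $\kappa\in(0,\kappa_0]$ so that the following holds. Let $0<\tau\leq\min\{1,T\}$, and let $w,w'\in\CE_0$ coincide outside $[T-\tau,T+\tau]$. If $u:=u_L+w$ and $u':=u_L+w'$ satisfy $\|B_Tu\|_{\CM},\|B_Tu'\|_{\CM}\leq\kappa$, then
\[
\|\Phi_T(w')-\Phi_T(w)\|_{\CE}\leq\Big(\frac14+C\tau^\sigma(1+\|u\|_{\CE})\Big)\|w'-w\|_{\CE}.
\]
\end{lemm}

\begin{proof}
Put $z:=w'-w$, $B:=B_Tu$ and $B':=B_Tu'$. The triple
\[
\CN_T(w')-\CN_T(w)=(\CL_*-\CL_0)z+(\CL_0-\CL_{B'})z+(\CL_B-\CL_{B'})u+\big(F_T(u')-F_T(u),0,0\big)
\]
vanishes for $t<T-\tau$, so Lemma \ref{lem:causal}(1) applies to it. We estimate the first term by \eqref{es:coef}, the next two by Lemma \ref{lem:key} and \eqref{es:B}, and the last by \eqref{es:force}. This gives
\[
\|\Phi_T(w')-\Phi_T(w)\|_{\CE}\leq(C_0c+C\kappa)\|z\|_{\CE}+C(1+\|u\|_{\CE})[z]_{(T-\tau,T+\tau)}.
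\]
Choose $c$ and $\kappa$ with $C_0c\leq1/8$ and $C\kappa\leq1/8$, and apply \eqref{es:small}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:local}]
Let $T<\min\{1,T_0\}$. By Lemma \ref{lem:causal}(1), Lemma \ref{lem:key}, \eqref{es:uL} and \eqref{es:force}, there is $L=C(1+\|v_0\|_{\CD})$ such that $\|u_L\|_{\CE}\leq L$, and $\|\Phi_T(0)\|_{\CE}\leq L/2$ whenever $B_Tu_L$ is admissible. Consider the closed set
\[
\{w\in\CE_0:\ w=0\text{ for }t>2T,\ \|w\|_{\CE}\leq L\}.
\]
If $T$ is small, then \eqref{es:B} and \eqref{es:small} give $\|B_T(u_L+w)\|_{\CM}\leq C_0T^\sigma L<\kappa$ on this set. For still smaller $T$, Lemma \ref{lem:contract} with $\tau=T$ shows that $\Phi_T$ has Lipschitz constant $1/2$ there. Hence $\Phi_T$ maps the set into itself and has a fixed point $w$.

Then $u=u_L+w$ solves \eqref{eq:INSL} on $(0,T)$, with $\|u\|_{\CE}\leq2L$ and $\|B_Tu\|_{\CM}<\kappa$. By \eqref{eq:LB}, $\nabla\Fq$ equals $F_T(u)$ minus the first component of $\CL_{B_Tu}u$. It is therefore bounded in $L_p(0,T;L_q)$ by \eqref{es:force} and Lemma \ref{lem:key} with $B'=0$.
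\end{proof}

\subsection{Uniqueness}
The next proposition completes the proof of Theorem \ref{thm:local}. No smallness is required of the second solution.

\begin{prop}\label{prop:unique}
Let $(u,\Fq)$ and $(u',\Fq')$ be solutions on $(0,T)$, $T<\infty$, with the same data. If $\|B_Tu\|_{\CM}<\kappa$, then they coincide.
\end{prop}

\begin{proof}
Let $t_0\in[0,T]$ be the largest time such that $u=u'$ on $[0,t_0]$, and suppose $t_0<T$. For small $\tau>0$, put
\[
t_1:=t_0+\tau,\qquad w:=E_{t_1}(u-u_L),\qquad w':=E_{t_1}(u'-u_L).
\]
These two functions coincide outside $[t_1-\tau,t_1+\tau]$, and their norms in $\CE$ stay bounded as $\tau\to0$. Moreover, for small $\tau$,
\[
\|B_{t_1}u\|_{\CM}\leq\|B_Tu\|_{\CM}<\kappa,\qquad\|B_{t_1}u'\|_{\CM}\leq\|B_Tu\|_{\CM}+C_0\tau^\sigma\|w'-w\|_{\CE}<\kappa.
\]
So $w$ and $w'$ are fixed points of $\Phi_{t_1}$. For small $\tau$, Lemma \ref{lem:contract} gives $\|w'-w\|_{\CE}\leq\frac12\|w'-w\|_{\CE}$. Thus $u=u'$ on $[0,t_1]$, contrary to the choice of $t_0$. Finally, by \eqref{eq:LB}, the velocity determines the gradient of the pressure, its jump on $\Gamma$ and its trace on $\Gamma_+$.
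\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential stability of a damped Stokes system in $(\Omega_1)$}\label{sec:decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on the assumptions of Theorem \ref{thm:global} are in force. In particular $\CL_0=\CL_*$, and $L_q\hookrightarrow L_2$ because $\Omega$ is bounded and $q>2$. By Korn's inequality \cite[Chapter III]{DL}, we can fix $\ep\in(0,1]$ such that
\begin{equation}\label{es:Korn}
2\ep\langle z,z\rangle\leq\frac12\int_\Omega\mu_*|\BBD(z)|^2\qquad\text{for all }z\in W^1_2(\Omega)^N\text{ with }\Pi z=0.
\end{equation}
Put $\lambda:=\gamma+\ep$. Rigid motions are stationary solutions of the Stokes system. Once they are damped, we obtain decay with no orthogonality condition on the data.

\begin{theo}\label{thm:decay}
There is a linear map $\CS_\Pi$, defined on the triples $d$ with $e^{\ep t}d\in\CF$, such that $w=\CS_\Pi d$ satisfies $e^{\ep t}w\in\CE_0$ and
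\[
\CL_*w+(\lambda\eta\Pi w,0,0)\equiv d\quad\text{on }\BBR_+,\qquad\|e^{\ep t}w\|_{\CE}\leq C\|e^{\ep t}d\|_{\CF}.
\]
\end{theo}

\begin{proof}
By Theorem \ref{thm:MS}, the function $y=\CS_\lambda d:=e^{-\lambda t}\CS(e^{\lambda t}d)$ satisfies
\begin{equation}\label{es:shift}
\CL_*y+(\lambda\eta y,0,0)\equiv d,\qquad\|e^{\ep t}\CS_\lambda d\|_{\CE}\leq C\|e^{\ep t}d\|_{\CF}.
\end{equation}
Define
\[
G:=\lambda(y-\Pi y),\qquad z:=\CS(\eta G,0,0),\qquad w=\CS_\Pi d:=y+z.
\]
The field $z$ is divergence free and satisfies the homogeneous stress conditions. Integrating by parts, we obtain for almost all $t$ and all divergence free $\varphi\in W^1_2(\Omega)^N$
\[
\langle\pa_tz,\varphi\rangle+\frac12\int_\Omega\mu_*\BBD(z):\BBD(\varphi)=\langle G,\varphi\rangle.
\]
The choice $\varphi=p_\alpha$ gives $\Pi z=0$. Hence $\Pi w=\Pi y$, and $w$ solves the required system. The choice $\varphi=z$, together with \eqref{es:Korn} and Gronwall's lemma, gives
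\[
\|z(t)\|_{L_2}\leq C\int_0^te^{-2\ep(t-s)}\|G(s)\|_{L_2}\,ds.
\]
By Young's inequality and \eqref{es:shift},
\begin{equation}\label{es:L2}
\|e^{\ep t}z\|_{L_p(L_2)}\leq C\|e^{\ep t}d\|_{\CF}.
\end{equation}

It remains to pass to the norm of $\CE$. Let $T<\infty$. Lemma \ref{lem:causal}(2), applied to $e^{\lambda t}z$, shows that $z=\CS_\lambda\big(\one_{(0,T)}\eta(G+\lambda z),0,0\big)$ on $(0,T)$. By \eqref{es:shift},
\[
\|e^{\ep t}z\|_{\CE(0,T)}\leq C\|e^{\ep t}d\|_{\CF}+C\|e^{\ep t}z\|_{L_p(0,T;L_q)}.
\]
Insert the interpolation inequality $\|z\|_{L_q}\leq\delta\|z\|_{W^2_q}+C_\delta\|z\|_{L_2}$ with $\delta$ small. The first part is absorbed by the left side, which is finite, and the second is bounded by \eqref{es:L2}. Now let $T\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global solvability in $(\Omega_1)$}\label{sec:global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The components of the linear and angular momentum of the moving droplet are
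\[
m_\alpha(t):=\big\langle u(t),\,p_\alpha\circ X_u(t)\big\rangle.
\]
In place of \eqref{eq:LB}, we shall solve the damped problem
\begin{equation}\label{eq:damped}
\CL_Bu+\Big(\lambda\eta\sum_\alpha m_\alpha p_\alpha,\,0,\,0\Big)\equiv0\quad\text{on }\BBR_+,\qquad B=B_\infty u,\qquad u(0)=v_0.
\end{equation}
We first check that this gives a solution of \eqref{eq:INSL}.

\subsection{Conservation of momentum}

\begin{lemm}\label{lem:momentum}
Let $u\in\CE$ solve \eqref{eq:damped}, with $B_\infty u$ admissible. If $\Pi v_0=0$, then all $m_\alpha$ vanish on $\BBR_+$. Hence $u$ solves \eqref{eq:INSL} on $\BBR_+$.
\end{lemm}

\begin{proof}
Write $X=X_u$ and $\BBT=\BBT_A(u,\Fq)$. Undoing the multiplications by $A^{-1}$ and $M$, we find
\[
\eta\pa_tu-\Di(\BBT A)=-\lambda\eta\sum_\alpha m_\alpha Ap_\alpha,\qquad\jump{\BBT An}=0\ \text{ on }\Gamma,\qquad\BBT An=0\ \text{ on }\Gamma_+ .
\]
Test this equation with $p_\beta\circ X$, which has no jump across $\Gamma$. The boundary terms vanish. Since $(\nabla X)A^\top=(\det\nabla X)\BBI$, $\BBT$ is symmetric and $W_\beta$ is antisymmetric, we also have
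\[
(\BBT A):\nabla(p_\beta\circ X)=(\det\nabla X)\,\BBT:W_\beta=0,\qquad u\cdot\pa_t(p_\beta\circ X)=u\cdot W_\beta u=0.
\]
Therefore the locally absolutely continuous functions $m_\beta$ satisfy
\[
m_\beta'=-\lambda\sum_\alpha\langle Ap_\alpha,\,p_\beta\circ X\rangle\,m_\alpha,\qquad m_\beta(0)=\langle v_0,p_\beta\rangle=0.
\]
This is a homogeneous linear system with locally bounded coefficients, so its solution is zero.
\end{proof}

\subsection{Construction of the global solution}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Write $\|u\|_\ep:=\|e^{\ep t}u\|_{\CE}$. Since $p_\alpha\circ X_u=p_\alpha+W_\alpha\int_0^tu\,ds$, we have
\[
\sum_\alpha m_\alpha p_\alpha=\Pi u+P(u,u),\qquad P(u,v)(t):=\sum_\alpha\Big\langle u(t),\,W_\alpha\int_0^tv\,ds\Big\rangle p_\alpha .
\]
By \eqref{es:B} and \eqref{es:small},
\begin{equation}\label{es:quad}
\|B_\infty u\|_{\CM}\leq C\|u\|_\ep,\qquad\|e^{\ep t}P(u,v)\|_{L_p(\BBR_+;L_q)}\leq C\|u\|_\ep\|v\|_\ep.
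\end{equation}
Let $u=u_L+w$ with $e^{\ep t}w\in\CE_0$ and $\|u\|_\ep$ small, so that $B_\infty u$ is admissible. By \eqref{es:uL} and Theorem \ref{thm:decay}, $u$ solves \eqref{eq:damped} if $w$ is a fixed point of
\[
\Psi(w):=\CS_\Pi\Big[(\CL_0-\CL_{B_\infty u})u-\Big(F_L+\lambda\eta\one_{t>0}\big(\Pi u_L+P(u,u)\big),\,0,\,0\Big)\Big].
\]
Recall that $u_L$ and $F_L$ vanish for $|t|\geq1$. For a second such function $u'=u_L+w'$, with $B=B_\infty u$ and $B'=B_\infty u'$, we have
\[
(\CL_0-\CL_{B'})u'-(\CL_0-\CL_B)u=(\CL_0-\CL_{B'})(w'-w)+(\CL_B-\CL_{B'})u.
\]
Thus Theorem \ref{thm:decay}, Lemma \ref{lem:key}, \eqref{es:uL} and \eqref{es:quad} give, for small $\|v_0\|_{\CD}$,
\[
\|u_L\|_\ep+\|\Psi(0)\|_\ep\leq C_1\|v_0\|_{\CD},\qquad\|\Psi(w')-\Psi(w)\|_\ep\leq C\big(\|u\|_\ep+\|u'\|_\ep\big)\|w'-w\|_\ep,
\]
with $C_1$ independent of $v_0$.

On the ball $\|w\|_\ep\leq2C_1\|v_0\|_{\CD}$ we have $\|u\|_\ep\leq3C_1\|v_0\|_{\CD}$. If $\|v_0\|_{\CD}$ is small enough, then $\|B_\infty u\|_{\CM}<\kappa$ on this ball, and $\Psi$ has Lipschitz constant $1/2$ there. So $\Psi$ maps the ball into itself and has a fixed point $w$.

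By Lemma \ref{lem:momentum}, $u=u_L+w$ solves \eqref{eq:INSL} on $\BBR_+$. As $-\nabla\Fq$ is the first component of $\CL_{B_\infty u}u$, Lemma \ref{lem:key} with $B'=0$ gives $\|e^{\ep t}\nabla\Fq\|_{L_p(\BBR_+;L_q)}\leq C\|u\|_\ep\leq C\|v_0\|_{\CD}$. Finally $\|B_Tu\|_{\CM}\leq\|B_\infty u\|_{\CM}<\kappa$ for every $T$, so uniqueness follows from Proposition \ref{prop:unique}.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two technical lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
The space $\CM$ is complete, and the Leibniz rule gives $\|ab\|_{\CM}\leq\|a\|_{\CM}\|b\|_{\CM}$. The bound on $L_p(L_q)$ is clear. For $W^1_p(L_q)$, use in addition
\[
\|g\,\pa_ta\|_{L_p(L_q)}\leq\|\pa_ta\|_{L_p(L_\infty)}\|g\|_{L_\infty(L_q)}\leq C_0\|a\|_{\CM}\|g\|_{W^1_p(L_q)}.
\]
By \eqref{eq:interp}, multiplication by $a$ is then bounded on $H^{1/2}_p(L_q)$ as well, with norm at most $C_0\|a\|_{\CM}$. For $L_p(W^1_q)$, fix $t$ and extend $g|_{\Omega_\pm}$ to $\bar g\in W^1_q(\BBR^N)$. Since $q>N$,
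\[
\|g\nabla a\|_{L_q(\Omega_\pm)}^q\leq\|a\|_{\CM}^q\sum_Q\|\bar g\|_{L_\infty(Q)}^q\leq C_0\|a\|_{\CM}^q\sum_Q\|\bar g\|_{W^1_q(Q)}^q\leq C_0\|a\|_{\CM}^q\|g\|_{W^1_q(\Omega_\pm)}^q.
\]
The last two bounds give the one on $\HH$.

The extension of the normal is standard (cf.\ \cite[Section 1]{Shi2015}). In each boundary chart, $n$ is a smooth function of $\nabla\phi\in W^{1-1/r}_r$. It is thus the trace of a $W^1_r$ field whose norm is bounded independently of the chart. Glue these fields by a partition of unity on $\pa\Omega_+$ with bounded overlap and uniformly bounded gradients. The result is bounded in $W^1_r(Q)$ uniformly in $Q$, which suffices because $r\geq q>N$.
\end{proof}

The following facts are classical and are also used in \cite{SSZ}.

\begin{lemm}\label{lem:cof}
Let $\psi\in W^2_q(\dOm)^N$ with $\jump{\psi}=0$, and let $A=\cof(\BBI+\nabla\psi)$. Then $\Di A=0$ in $\dOm$ and $\jump{An}=0$ on $\Gamma$.
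\end{lemm}

\begin{proof}
The first assertion is Piola's identity, which passes from smooth maps to $W^2_q$ by approximation. For the second, note that $X(\xi):=\xi+\psi(\xi)$ is $C^1$ up to $\Gamma$ from each side, because $q>N$. Choose tangent vectors with cross product $\tau_1\times\dots\times\tau_{N-1}=n$. Then
\[
An=(\nabla X)\tau_1\times\dots\times(\nabla X)\tau_{N-1}.
\]
The right side involves only tangential derivatives of $X$. These agree on the two sides of $\Gamma$, since $\jump{X}=0$.
\end{proof}

\end{document}
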